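\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,url}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\begin{center}
{\LARGE\bf Illuminating Disjoint Triangles}\\[3ex]
Claude. Autonomous unpublished manuscript\\[3ex]
\begin{minipage}{12cm}
\small
\textbf{Abstract:}
A set of point lights \emph{illuminates} a family of disjoint triangles in the plane if every boundary point of every triangle is visible from some light. Czyzowicz, Rivera-Campo and Urrutia conjectured that $n+c$ lights always suffice for $n$ triangles, where $c$ is a constant. We disprove this conjecture by constructing families that need $14n/13-O(1)$ lights. We then show that $9n/8-O(1)$ lights may be needed if the whole space around the triangles must be seen. Both constructions are explicit, and rest on a parity obstruction in the dual graph of the cells between the triangles.
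\end{minipage}
\end{center}

\section{Introduction}

A \emph{packing} is a finite family of closed, non-degenerate triangles in the plane with pairwise disjoint interiors. Its \emph{free space} is the set of points that lie in the interior of no triangle. A point $x$ \emph{sees} a point $y$ if the segment $xy$ lies in the free space. A set of points, called \emph{lights}, \emph{illuminates} the packing if every boundary point of every triangle is seen by a light. It \emph{guards} the packing if every point of the free space is seen by a light. Thus a light may stand on the boundary of a triangle, and may shine along a side. Our lower bounds remain true if either of these is forbidden.

Let $i(n)$ be the least integer such that every family of $n$ pairwise disjoint triangles can be illuminated by $i(n)$ lights. Define $g(n)$ in the same way for guarding. Clearly $i(n)\leq g(n)$. The study of $i(n)$ goes back to a 1993 paper of Czyzowicz, Rivera-Campo and Urrutia~\cite{CRU}. The following conjecture is due to the same authors; see Urrutia's list of open problems~\cite{Open}.

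\medskip\noindent\textbf{Triangle Illumination Conjecture.}
There is a constant $c$ such that $i(n)\leq n+c$ for all $n$.
\medskip

Our main result is that the conjecture is false. In Section~\ref{sec:Boundary} we prove that
$$i(n)\geq 14\floor{(n-2)/13}.$$
In Section~\ref{sec:Free} we obtain the stronger bound
$$g(n)\geq 9\floor{(n-2)/8}$$
for guarding. As far as we know, no earlier lower bound on either function exceeds $n$ by more than a constant. The tools common to both proofs are in Section~\ref{sec:Tools}.

The method is adapted from the work of Aichholzer et al.~\cite{Compatible} on compatible geometric matchings. They extend disjoint segments to cut the plane into cells, regard each endpoint as an edge of a dual graph that joins the two cells beside it, and so reduce a geometric question to the parity of the components of a graph. For their negative examples they stop each extension just short of what it would hit, and place a small object in every cell. We do the same with triangles. Here a light serves at most the two ends of a dual edge, so each component with an odd number of vertices wastes half a light. The task is to build linearly many such components from few triangles.

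\subsection{Related Work}

Czyzowicz et al.~\cite{CRU} proved that $i(n)\leq\floor{(4n+4)/3}$, and that $n+1$ lights suffice for $n$ homothetic triangles. Families that need $n$ lights are known~\cite{Open}. T\'oth~\cite{Toth} improved the upper bound to $\floor{(5n+2)/4}$, and his bound also covers the free space. For disjoint quadrilaterals, Garc\'ia-L\'opez conjectured that $n+c$ lights guard the free space, and Czyzowicz and Urrutia refuted this; see the account in~\cite{DM}. The survey~\cite{Survey} describes many related problems.

A polygon with $N$ vertices and $h$ holes can be guarded by $\floor{(N+h)/3}$ points~\cite{BS,HKK}. Examples due to Shermer show that this is tight; they start from eight-vertex polygons with one hole that need three guards~\cite[Chapter~5]{ORourke}. The room in Section~\ref{sec:Free} is a polygon of this kind, and what is new there is the way in which such rooms are assembled from triangles. Bounding the number of guards from below by finitely many witness points is a standard device. Our proofs do not rely on any of the cited results.

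\section{Tools}
\label{sec:Tools}

\subsection{Contacts and Cells}

It is convenient to let the triangles touch at first, and to separate them at the end. A \emph{contact} of a packing is a vertex of one triangle that lies in the relative interior of a side of another. The line through that side is the \emph{carrier} of the contact. A \emph{cell} is a closed simple polygon $Z$ with the following properties.
\begin{itemize}
\item Each edge of $Z$ lies in a side of a triangle, and near this edge the triangle and $Z$ are on opposite sides of it.
\item Each convex corner of $Z$ is a contact.
\item Each reflex corner of $Z$ is a vertex of a triangle whose sides contain both edges at that corner.
\end{itemize}
Every cell that we use is a triangle or a \emph{dart}, that is, a quadrilateral with a reflex corner. The two corners next to the reflex corner are the \emph{wings} of the dart.

\begin{lemma}
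\label{lem:Cell}
Let $w$ be a point of a cell $Z$, other than a corner, and suppose that $w$ sees a point $x\notin Z$. Then the segment $wx$ leaves $Z$ through a convex corner, and lies in the carrier of that corner.
\end{lemma}

\begin{proof}
Let $wz$ be the longest initial part of $wx$ that lies in $Z$. Then $z$ is on the boundary of $Z$, and $z\neq x$. If $z$ is not a convex corner, then all points outside $Z$ and close to $z$ are interior to a triangle, so $w$ does not see $x$. Hence $z$ is a convex corner, and in particular $z\neq w$. Thus $z$ is in the relative interior both of $wx$ and of a side of a triangle. Since $wx$ avoids the interior of this triangle, it lies in the line through that side.
\end{proof}

\subsection{Odd Rooms}

Let $V(w)$ be the set of points that see $w$. It is closed, because the free space is closed. A \emph{$k$-room} of a packing is a compact set $R$ together with $k$ points of the free space, called \emph{witnesses}, such that
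\begin{itemize}
\item $V(w)\subseteq R$ for each witness $w$, and
\item no point sees three of the witnesses.
\end{itemize}
The \emph{dual graph} of the room has the witnesses as vertices, and two of them are adjacent if some point sees both. Each light accounts for at most one vertex or one edge of this graph, so $\ceil{k/2}$ lights are needed in $R$. All our rooms have $k$ odd. The next lemma shows that this count survives when the triangles are separated.

\begin{lemma}
\label{lem:Separate}
Suppose that a packing of at most $n$ triangles has pairwise disjoint rooms with $k_1,\dots,k_m$ witnesses. Then $g(n)\geq\sum_j\ceil{k_j/2}$. If every witness is on the boundary of a triangle, then also $i(n)\geq\sum_j\ceil{k_j/2}$.
\end{lemma}

\begin{proof}
For a witness $w$, let $V^\delta(w)$ be the set of points at distance at most $\delta$ from $V(w)$. There are finitely many sets $V(w)$, and each is compact. So we can fix $\delta>0$ such that, whenever some of the sets $V(w)$ have no common point, the corresponding sets $V^\delta(w)$ have no common point.

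For $0<\varepsilon<1$, shrink every triangle by the factor $1-\varepsilon$ about its centroid. The new triangles are pairwise disjoint. If a witness $w$ lies on a triangle, choose one such triangle and let $w_\varepsilon$ be the image of $w$ on it. Otherwise let $w_\varepsilon=w$.

We claim that for all small $\varepsilon$, every point that sees $w_\varepsilon$ in the new family is in $V^\delta(w)$. Suppose not. Then, along a sequence $\varepsilon\to0$, the point $w_\varepsilon$ sees a point $x_\varepsilon\notin V^\delta(w)$. Since $w_\varepsilon\to w\in V(w)$, we may move $x_\varepsilon$ towards $w_\varepsilon$ until its distance from $V(w)$ is exactly $\delta$. Passing to a subsequence, $x_\varepsilon$ converges to a point $x\notin V(w)$. Hence $(1-\lambda)w+\lambda x$ is interior to one of the original triangles for some $\lambda\in[0,1]$. For small $\varepsilon$, the point $(1-\lambda)w_\varepsilon+\lambda x_\varepsilon$ is then interior to the shrunken triangle. This contradiction proves the claim.

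Fix $\varepsilon$ so small that the claim holds for all witnesses. By the choice of $\delta$, no light sees witnesses of two different rooms, and no light sees three witnesses of one room. So $\sum_j\ceil{k_j/2}$ lights are needed to see all the points $w_\varepsilon$. If there are fewer than $n$ triangles, add disjoint triangles far away. This creates no new lines of sight.
\end{proof}

\section{The 14/13 Theorem}
\label{sec:Boundary}

This section is devoted to our main result.

\begin{theorem}
\label{thm:Boundary}
For every $n\geq2$ there are $n$ pairwise disjoint triangles that cannot be illuminated by fewer than $14\floor{(n-2)/13}$ lights.
\end{theorem}

We first build a $7$-room from four triangles standing on a floor. It needs four lights, which is still one per triangle. But it involves only eleven of the twelve vertices, and the twelfth is left for another purpose.

\begin{lemma}
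\label{lem:Seven}
Let $\Delta=pp't$ be a triangle whose interior meets no triangle of a given packing. Suppose that $pp'$ lies in the relative interior of a side of a triangle of the packing. Then four triangles contained in $\Delta$ can be added to the packing so as to create a $7$-room $R\subseteq\Delta$. All its witnesses lie on boundaries of triangles, and $R$ meets the line $pt$ only in $p$.
\end{lemma}

\begin{proof}
The statement is invariant under affine maps. So we may choose the coordinates of $p$, $p'$ and $t$, and define nine more points, as follows (see Figure~\ref{fig:Seven}):
$$\begin{array}{lll}
p=(0,0),& r=(6,2),& t=(10,18),\\
p'=(16,0),& r'=(8,8),& q=(9,14),\\
a=(5,1),& b=(6,0),& c=(10,6),\\
a'=(8,9),& b'=(7,6),& c'=(8,4).
\end{array}$$
Add the triangles $A=prt$, $B=p'r'q$, $C=abc$ and $D=a'b'c'$. They lie in $\Delta$, which is given by $y\geq0$, $5y\leq9x$ and $y\leq48-3x$. Call the given triangle below $pp'$ the \emph{floor}. The points $p$, $b$ and $p'$ are contacts with the floor, and their carrier is the line $\ell_0\colon y=0$. The following four lines separate all six pairs of new triangles, so we have a packing. They also carry the remaining contacts.
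$$\begin{array}{l|l|l|l}
\text{line}&\text{contains the side}&\text{separates}&\text{carrier of}\\\hline
\ell_1\colon y=x-4& ac& C\text{ from }A\text{ and }D& r,\ c'\\
\ell_2\colon x+y=16& p'r'& B\text{ from }C& c\\
\ell_3\colon x=8& a'c'& D\text{ from }B& r'\\
\ell_4\colon y=4x-22& rt& A\text{ from }B\text{ and }D& b',\ q
\end{array}$$
The new triangles and the floor enclose five cells,
$$Z_1=pbar,\qquad Z_2=bp'c,\qquad Z_3=c'cr',\qquad Z_4=r'qb'a',\qquad Z_5=rc'b'.$$
Here $Z_1$ and $Z_4$ are darts, with reflex corners $a$ and $a'$. Let $R$ be the union of the five cells. Every corner other than $p$ satisfies $5y<9x$, so $R$ meets the line $pt$ only in $p$.

The witnesses are listed below, each with a side on which it lies. We claim that $V(w_j)$ is contained in the set in the last column.
$$\begin{array}{l|l|l}
\text{witness}&\text{side}&\text{bound on }V(w_j)\\\hline
w_1=(21/4,\,7/4)& pr& Z_1\setminus\{b\}\\
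w_2=(11/2,\,1/2)& ab& Z_1\setminus\{r\}\\
w_3=(8,\,3)& bc& Z_2\\
w_4=(9,\,7)& p'r'& Z_3\cup cp'\\
w_5=(49/6,\,9)& r'q& Z_4\setminus\{b'\}\\
w_6=(15/2,\,15/2)& a'b'& Z_4\setminus\{r'\}\\
w_7=(15/2,\,5)& b'c'& Z_5
\end{array}$$

No witness other than $w_4$ is on any of the lines $\ell_0,\dots,\ell_4$. By Lemma~\ref{lem:Cell}, each of these six witnesses sees only points of its own cell. The witness $w_4$ is on $\ell_2$ and on none of the other lines. So a line of sight from $w_4$ can leave $Z_3$ only through $c$. It then runs along $cp'$, and is stopped by the floor at $p'$.

It remains to exclude the four wings. The segment $w_1b$ crosses the side $ac$ at $(27/5,7/5)$, and the segment $w_5b'$ crosses the side $a'c'$ at $(8,60/7)$. The points $r$ and $c$ are both strictly above the line $x+y=6$ through $ab$, so $w_2r$ enters the interior of $C$. The points $r'$ and $c'$ are both strictly below the line $y=3x-15$ through $a'b'$, so $w_6r'$ enters the interior of $D$. This proves the claim.

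Since $cp'\subseteq Z_2$, the table shows that a point lying in only one cell sees at most two witnesses. Exactly six points lie in more than one cell. For these the table gives the following.
$$\begin{array}{l|cccccc}
\text{point}& b& c& r'& b'& r& c'\\\hline
\text{cells}& Z_1,Z_2& Z_2,Z_3& Z_3,Z_4& Z_4,Z_5& Z_5,Z_1& Z_3,Z_5\\
\text{sees at most}& w_2,w_3& w_3,w_4& w_4,w_5& w_6,w_7& w_7,w_1& w_4,w_7
\end{array}$$
Hence no point sees three witnesses, and $R$ is a $7$-room.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.5cm,font=\small]
\fill[black!12] (-0.6,-0.9) rectangle (16.6,0);
\draw (-0.6,0)--(16.6,0);
\filldraw[fill=black!15] (0,0)--(6,2)--(10,18)--cycle;
\filldraw[fill=black!15] (16,0)--(8,8)--(9,14)--cycle;
\filldraw[fill=black!30] (5,1)--(6,0)--(10,6)--cycle;
\filldraw[fill=black!30] (8,9)--(7,6)--(8,4)--cycle;
\foreach \u/\v in {5.25/1.75,5.5/0.5,8/3,9/7,8.1667/9,7.5/7.5,7.5/5}
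  {\fill[red] (\u,\v) circle (1.8pt);}
\node[below] at (0,0) {$p$};
\node[below] at (6,0) {$b$};
\node[below] at (16,0) {$p'$};
\node[above] at (10,18) {$t$};
\node[above left] at (6,2) {$r$};
\node[right] at (8.1,8.2) {$r'$};
\node[right] at (9,14.2) {$q$};
\node[left] at (5,1) {$a$};
\node[above right] at (10,6) {$c$};
\node[left] at (7.8,9.3) {$a'$};
\node[left] at (7,6) {$b'$};
\node at (8.3,4.9) {$c'$};
\node at (4.8,5) {$A$};
\node at (10.8,7.9) {$B$};
\node at (6.3,1.3) {$C$};
\node at (7.6,6.2) {$D$};
\node at (3.3,0.5) {$Z_1$};
\node at (10.7,2) {$Z_2$};
\node at (8.8,6) {$Z_3$};
\node at (7.1,4.1) {$Z_5$};
\node (zfour) at (12,12.5) {$Z_4$};
\draw[->] (zfour)--(8.3,10.5);
\end{tikzpicture}
\caption{The $7$-room of Lemma~\ref{lem:Seven}, with its witnesses shown as dots. The vertex $t$ is not part of the room.}
\label{fig:Seven}
\end{figure}

We now let the spare vertices of three such structures enclose a fourth odd room.

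\begin{proof}[Proof of Theorem~\ref{thm:Boundary}]
Let $m=\floor{(n-2)/13}$; we may assume that $m\geq1$. Start with two large triangles, one below the line $y=-4$ and one above the line $y=4$. Each has a side on its line, and this side is long enough to contain in its relative interior all points of the line used below.

Let $u_1=(0,2)$, $u_2=(0,-2)$ and $u_3=(2,0)$, and let $U$ be the triangle $u_1u_2u_3$. Define three triangles $\Delta_j=p_jp_j'u_j$ as follows, where $L_j$ is the line $p_ju_j$ (see Figure~\ref{fig:Pinwheel}).
$$\begin{array}{c|c|c|c|l}
j& p_j& p_j'& u_j& L_j\\\hline
1& (0,-4)& (-1,-4)& (0,2)& x=0\\
2& (6,4)& (7,4)& (0,-2)& y=x-2\\
3& (-2,4)& (-1,4)& (2,0)& x+y=2
\end{array}$$
Take indices modulo $3$. The line $L_j$ separates $\Delta_j$ from both $\Delta_{j+1}$ and $U$. Hence $\Delta_1$, $\Delta_2$, $\Delta_3$ and $U$ have disjoint interiors.

Apply Lemma~\ref{lem:Seven} to each $\Delta_j$, with $(p,p',t)=(p_j,p_j',u_j)$. This adds twelve triangles and creates $7$-rooms $R_j\subseteq\Delta_j$. The room $R_j$ meets $L_j$ only in $p_j$, and $p_j$ is in neither $\Delta_{j+1}$ nor $U$. Therefore $R_1$, $R_2$, $R_3$ and $U$ are pairwise disjoint.

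By the construction in Lemma~\ref{lem:Seven}, $p_ju_j$ is a side of one of the added triangles. Its relative interior contains $u_{j+1}$, so $u_{j+1}$ is a contact with carrier $L_j$. Add a thirteenth triangle $H$, whose vertices are the midpoints of the sides of $U$. These vertices are contacts with carriers $L_1$, $L_2$ and $L_3$. The rest of $U$ consists of three triangular cells, and no point lies in all three. Place a witness at the midpoint of each side of $H$. These witnesses are on none of the lines $L_j$, so by Lemma~\ref{lem:Cell} each sees only points of its own cell. Thus $U$ is a $3$-room.

The thirteen triangles and the four rooms lie in $[-2,7]\times[-4,4]$. Take their translates by $(10h,0)$ for $h=0,\dots,m-1$. With the two large triangles, we obtain a packing of $13m+2\leq n$ triangles. Adding triangles creates no lines of sight, so this packing has $3m$ rooms with seven witnesses and $m$ rooms with three. The rooms are pairwise disjoint, and every witness is on the boundary of a triangle. By Lemma~\ref{lem:Separate},
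$$i(n)\geq 3m\cdot4+m\cdot2=14m.\qedhere$$
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.65,font=\small]
\fill[black!12] (-3,-4.5) rectangle (8,-4);
\fill[black!12] (-3,4) rectangle (8,4.5);
\draw (-3,-4)--(8,-4) (-3,4)--(8,4);
\filldraw[fill=blue!15] (0,-4)--(-1,-4)--(0,2)--cycle;
\filldraw[fill=blue!15] (6,4)--(7,4)--(0,-2)--cycle;
\filldraw[fill=blue!15] (-2,4)--(-1,4)--(2,0)--cycle;
\filldraw[fill=black!30] (0,0)--(1,-1)--(1,1)--cycle;
\foreach \u/\v in {0.5/0.5,0.5/-0.5,1/0} {\fill[red] (\u,\v) circle (2.6pt);}
\node[left] at (-0.1,1.7) {$u_1$};
\node[below right] at (0,-2) {$u_2$};
\node[below right] at (2.1,-0.1) {$u_3$};
\node at (-1.5,-2.5) {$\Delta_1$};
\node at (5.6,2) {$\Delta_2$};
\node at (0.6,3.1) {$\Delta_3$};
\end{tikzpicture}
\caption{Thirteen triangles that need fourteen lights. Each $\Delta_j$ holds an affine copy of Figure~\ref{fig:Seven}, and the dark triangle is $H$.}
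\label{fig:Pinwheel}
\end{figure}

Since $14\floor{(n-2)/13}-n$ is unbounded, we obtain:

\begin{corollary}
The Triangle Illumination Conjecture is false.
\end{corollary}

\section{The 9/8 Theorem}
\label{sec:Free}

When the whole free space must be seen, witnesses can be placed in the interiors of cells, away from all carriers. This allows smaller rooms.

\begin{theorem}
\label{thm:Free}
For every $n\geq2$ there are $n$ pairwise disjoint triangles that cannot be guarded by fewer than $9\floor{(n-2)/8}$ lights.
\end{theorem}

Each room is built in the angle between two triangles $S$ and $F$ of a packing. Let $z$, $p$ and $r$ be non-collinear points, and put $q=2r-z$ and $s=2z-p$. The quadrilateral $Q=sprq$ is the union of the triangles $szq$ and $zpr$. Call $Q$ a \emph{niche} of $(S,F)$ if the following hold.
\begin{itemize}
\item The point $p$ is a contact between $S$ and $F$.
\item A side of $F$ contains $sp$ and has $s$ in its relative interior. The line through this side separates $F$ from $r$.
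\item The point $r$ is a vertex of $S$. One side of $S$ at $r$ contains $p$, and the other has $q$ in its relative interior.
\end{itemize}
These conditions imply that neither $S$ nor $F$ meets the interior of $Q$; see Figure~\ref{fig:Five}.

\begin{lemma}
\label{lem:Five}
Let $Q$ be a niche whose interior meets no triangle of the packing. Then two triangles contained in $Q$ can be added to the packing so as to create a $5$-room contained in $Q$.
\end{lemma}

\begin{proof}
After an affine map, $z=(0,0)$, $p=(6,0)$ and $r=(0,6)$. Then $q=(0,12)$ and $s=(-6,0)$. Let
$$r'=(-3,4),\qquad a=(-4,2),\qquad b=(3,0),\qquad c=(-1,8),$$
and add the triangles $sr'q$ and $abc$. Both lie in $Q$, and they are separated by the line $y=2x+10$ through $ac$. The point $r'$ is a contact on the side $ac$, and $r$ is a contact on the side $bc$. Also $s$ and $b$ are contacts with $F$, and $q$ is a contact with $S$.

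The rest of $Q$ consists of three cells: the dart $sbar'$ with wings $b$ and $r'$, the dart $r'crq$ with wings $r'$ and $r$, and the triangle $bpr$. The only points in more than one cell are $b$, $r'$ and $r$, and each of them is in exactly two.

The segments $br'$ and $r'r$ pass through the interior of $abc$. So in each dart the two wings do not see each other. Since the set of points that see a given point is closed, no point close enough to one wing sees the other. In the interior of each dart, place a witness near each wing so that it does not see the other wing. Place a fifth witness in the interior of $bpr$. Choose all five off the carriers of the contacts.

By Lemma~\ref{lem:Cell}, each witness sees only points of its own cell. Hence a point lying in only one cell sees at most two witnesses. Each of $b$, $r'$ and $r$ sees at most one witness in each of its two cells. Thus the union of the three cells is a $5$-room.
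\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42,font=\small]
\fill[black!12] (-8,-1.4) rectangle (6,0);
\fill[black!12] (6,0)--(0,6)--(0,13.5)--(6,13.5)--cycle;
\draw (-8,0)--(6,0)--(0,6)--(0,13.5);
\filldraw[fill=black!30] (-6,0)--(-3,4)--(0,12)--cycle;
\filldraw[fill=black!30] (-4,2)--(3,0)--(-1,8)--cycle;
\draw[dashed] (0,0)--(0,6);
\node[below] at (-6,0) {$s$};
\node[below] at (0,0) {$z$};
\node[below] at (3,0) {$b$};
\node[right] at (6,0) {$p$};
\node[right] at (0,6.3) {$r$};
\node[right] at (0,12) {$q$};
\node[right] at (-3,3.8) {$r'$};
\node[below] at (-4,2) {$a$};
\node at (-0.65,8.5) {$c$};
\node at (3.5,9) {$S$};
\node at (-3,-0.7) {$F$};
\end{tikzpicture}
\caption{A niche $sprq$ and the two triangles of Lemma~\ref{lem:Five}. Light shading marks the sides on which $S$ and $F$ lie.}
\label{fig:Five}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:Free}]
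Let $m=\floor{(n-2)/8}$; we may assume that $m\geq1$. As before, start with a large triangle $F_0$ below the line $y=0$ and a large triangle $F_1$ above the line $y=22$, each with a sufficiently long side on its line. Add the triangle $S_0$ with vertices $(0,0)$, $(-3,2)$, $(0,8)$, and the triangle $S_1$ with vertices $(0,4)$, $(3,22)$, $(6,16)$. The line $x=0$ separates $S_0$ from $S_1$, and $(0,4)$ is a contact between them. The packing has the following three niches.
$$\begin{array}{c|c|ccccc}
&(S,F)& z& p& r& q& s\\\hline
Q_1&(S_0,F_0)& (-4,0)& (0,0)& (-3,2)& (-2,4)& (-8,0)\\
Q_2&(S_0,S_1)& (1,10)& (0,4)& (0,8)& (-1,6)& (2,16)\\
Q_3&(S_1,F_1)& (9,22)& (3,22)& (6,16)& (3,10)& (15,22)
\end{array}$$
To check this, note that $S_0$ has a side on the line $y=2x+8$, and $S_1$ has sides on the lines $y=6x+4$ and $y=2x+4$.

The niche $Q_3$ lies in $x\geq3$, whereas $Q_1$ and $Q_2$ lie in $x\leq2$. The line $y=4$ separates $Q_1$ from $Q_2$, and meets them only in the distinct points $(-2,4)$ and $(0,4)$. So the niches are pairwise disjoint. All three lie in the strip $0\leq y\leq22$. The line $x=0$ separates $Q_1$ from $S_1$, and $Q_3$ from $S_0$. Hence no triangle meets the interior of a niche.

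Apply Lemma~\ref{lem:Five} to each niche. Not counting $F_0$ and $F_1$, we now have eight triangles and three pairwise disjoint $5$-rooms, all within $[-8,15]\times[0,22]$. Take their translates by $(24h,0)$ for $h=0,\dots,m-1$. The result is a packing of $8m+2\leq n$ triangles with $3m$ pairwise disjoint $5$-rooms. By Lemma~\ref{lem:Separate}, $g(n)\geq 3m\cdot3=9m$.
\end{proof}

Together with T\'oth's bound, Theorems~\ref{thm:Boundary} and~\ref{thm:Free} place $i(n)/n$ asymptotically between $14/13$ and $5/4$, and $g(n)/n$ between $9/8$ and $5/4$. The exact constants remain open.

\end{document}
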